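# Modulational instability of three-wave solitons with mixed dispersion: The role of negative-energy modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every single-humped spatial soliton of non-degenerate three-wave mixing has a neck-type modulational instability for almost every choice of the three group velocity dispersion coefficients, whatever their signs. This includes the mixed dispersion left open by Skryabin and Firth [Phys. Rev. Lett. **81**, 3379 (1998)], where all low-frequency instabilities can be absent on an open set of coefficients. For symmetric second harmonic solitons at most finitely many dispersion ratios escape. An explicit stripe that is stable at all frequencies shows that exceptions do exist.

---

A bright soliton that is confined in one coordinate and uniform in another is expected to break up along the uniform one. Zakharov and Rubenchik [1] traced this modulational instability (MI) to the neutral modes supplied by symmetry. A slow modulation makes one of them grow, and the growing mode is either even (neck) or odd (snake). Their expansion was carried over to degenerate three-wave mixing (3WM) in Refs. [2,3]. Skryabin and Firth [4] extended it to non-degenerate 3WM, which has two phase symmetries. They found a neck mode whenever the three group velocity dispersion (GVD) coefficients share a sign, and left mixed signs open.

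Existing rigorous methods do not settle that case. The framework of Rousset and Tzvetkov [5] requires the transverse dispersion to have the same sign as the diffraction. Another route to instability is the resonance of a negative-energy mode with the continuum [6–8], but it needs a nonzero coupling coefficient (Fermi's golden rule). For the hyperbolic nonlinear Schrödinger equation this coefficient was evaluated at high frequency from the explicit soliton profile [9]. Three-wave solitons are in general not explicit, and no small parameter is available.

This Letter proves that neck MI occurs for almost all GVD coefficients, with no hypothesis on the coupling. The main new step is to continue the radiation amplitude meromorphically along the dispersion relation, through the neutral modes, to a region where it is nonzero by positivity. We know of no earlier result of this kind for mixed dispersion.

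The model is that of Ref. [4],

$$
\begin{aligned}
&i\partial_zE_1+\alpha_1\partial_x^2E_1+\gamma_1\partial_t^2E_1+E_2^*E_3=0,\\
&i\partial_zE_2+\alpha_2\partial_x^2E_2+\gamma_2\partial_t^2E_2+E_1^*E_3=0,\\
&i\partial_zE_3+\alpha_3\partial_x^2E_3+\gamma_3\partial_t^2E_3+E_1E_2=\beta E_3,
\end{aligned}\tag{1}
$$

with any $\alpha_m>0$ and any real $\gamma=(\gamma_1,\gamma_2,\gamma_3)$. Throughout, $\{m,j,l\}=\{1,2,3\}$. A soliton is a solution $E_m=A_m(x)e^{i\kappa_mz}$, $\kappa_3=\kappa_1+\kappa_2$, whose profiles are positive, even, and decrease to zero for $x>0$. With $\xi_{1,2}=\kappa_{1,2}>0$ and $\xi_3=\kappa_3+\beta>0$, they obey

$$L_mA_m=A_jA_l,\qquad L_m=-\alpha_m\partial_x^2+\xi_m. \tag{2}$$

Put $Q_m=\|A_m\|^2$ and $k_m^0=\sqrt{\xi_m/\alpha_m}$. Fix $0<2\epsilon<\min k_m^0$, so that $A_m=O(e^{-2\epsilon|x|})$.

Replace $A_m$ by $A_m+(V_m+iW_m)\cos\Omega t$ and linearise. For $(V,W)=(v,-iw)e^{-i\omega z}$ this gives

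$$H_+(g)v=\omega w,\qquad H_-(g)w=\omega v,\qquad g=\Omega^2\gamma, \tag{3}$$

$$H_\pm(g)={\rm diag}(L_m+g_m)-U_\pm,\qquad 
U_\pm=\begin{pmatrix}0&\pm A_3&A_2\\ \pm A_3&0&A_1\\ A_2&A_1&0\end{pmatrix}.$$

We write $H_\pm=H_\pm(0)$. Instability means an $L^2$ solution with ${\rm Im}\,\omega\ne0$. Such eigenvalues come in conjugate pairs, satisfy $|{\rm Im}\,\omega|\le\max A_3$, are isolated, and persist under small changes of $g$.

Call $g$ *admissible* if all $\xi_m+g_m>0$. This restricts $\Omega^2$ to lie below $\min_{\gamma_m<0}\xi_m/|\gamma_m|$. Call $\gamma$ *exceptional* if (3) has no even unstable mode for any $\Omega>0$ with $\Omega^2\gamma$ admissible.

**Theorem.** *Fix any soliton.*

*(a) The exceptional vectors form a closed cone of Lebesgue measure zero in $\mathbb R^3$. None of them satisfies*
$$\gamma_1\gamma_2Q_1Q_2+\gamma_1\gamma_3Q_1Q_3+\gamma_2\gamma_3Q_2Q_3>0. \tag{4}$$

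*(b) If $\alpha_1=\alpha_2$ and $\kappa_1=\kappa_2$, only finitely many exceptional directions lie in the plane $\gamma_1=\gamma_2$.*

Condition (4) is the regime reached by the expansion of Ref. [4]. The proof takes five steps. Functions are even unless stated otherwise, and $s=\Omega^2$.

**(I)** *$H_-\ge0$, with kernel $\mathcal N$ consisting of $w_n=(n_1A_1,n_2A_2,(n_1+n_2)A_3)$, $n=(n_1,n_2)$. On even functions $H_+$ is invertible and has exactly one negative eigenvalue.*

For real $w_m=A_my_m$, Eq. (2) gives

$$\langle H_-w,w\rangle=\sum_m\alpha_m\int A_m^2y_m'^2+\int A_1A_2A_3\,(y_1+y_2-y_3)^2, \tag{5}$$

which proves the first claim.

The two-wave version of the second claim is known [10,11], and Ref. [11] announces a three-wave extension. For completeness we give a proof, using the derivative rearrangement employed in Refs. [11,12]. By the Birman–Schwinger principle it suffices to show that $U_+v=\nu Lv$, with $v$ even and $\nu\ge1$, forces $v\propto A$ and $\nu=2$.

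Put $v_m=A_my_m$. Then $\nu y=Py$, where $(Py)_m(x)$ is the average of $f=y_j+y_l$ in the probability measure $d\pi_x(x')\propto e^{-k_m^0|x-x'|}A_jA_l(x')\,dx'$. Differentiation gives

$$(Py)_m'(x)=2k_m^0\int_{x_1>x}\int_{x_2<x}[f(x_1)-f(x_2)]\,d\pi_x(x_1)\,d\pi_x(x_2).$$

This is positive when $f$ is nondecreasing and nonconstant.

Let $\hat y_m=\int_0^x|y_m'|$. The functions $\hat v_m=A_m\hat y_m$ are bounded, because $A_m$ decreases for $x>0$, $|A_m'|\le k_m^0A_m$, and $v,v'$ are integrable. Both $\hat y\pm y$ are nondecreasing, so $(P\hat y)'\ge\nu|y'|\ge\hat y'$. If $y$ is not constant, the inequality is strict in some component. The odd function $L^{-1}U_+\hat v-\hat v$ is then nonzero, and nonnegative for $x>0$. However, it is orthogonal to $LA'$, since $LA'=U_+A'$, and $L_mA_m'=(A_jA_l)'<0$ for $x>0$. This is a contradiction. So $y$ is constant, and $\nu y_m=y_j+y_l$ leaves only $\nu=2$, $y\propto(1,1,1)$.

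We turn to the low-frequency limit. For small $g$ and $\mu=\omega^2$, Eq. (3) reads $[H_-(g)-\mu H_+(g)^{-1}]w=0$. Lyapunov–Schmidt reduction onto $\mathcal N$ turns this into $R(\mu,g)n=0$. The $2\times2$ matrix $R$ is analytic, is real symmetric for real arguments, and satisfies

$$
\begin{gathered}
R=G(g)-\mu\Lambda+O(|\mu|^2+|g|^2),\qquad \Lambda[n]=\langle H_+^{-1}w_n,w_n\rangle,\\
G(g)[n]=g_1Q_1n_1^2+g_2Q_2n_2^2+g_3Q_3(n_1+n_2)^2 .
\end{gathered}\tag{6}
$$

**(II)** *Suppose $\det G(\gamma)\ne0$ and $s\gamma$ is stable for all small $s>0$. Then $\det\Lambda<0$, and both roots $e$ of*
$$\det[G(\gamma)-e\Lambda]=0 \tag{7}$$
*are positive.*

By (I), $\Lambda$ is not negative definite. The space $\mathcal N^\perp$ is the $H_+$-orthogonal complement of $H_+^{-1}\mathcal N$. So if $\Lambda>0$, then $H_+$ has a negative direction in $\mathcal N^\perp$. The Vakhitov–Kolokolov argument [13] then gives an eigenvalue $\omega^2<0$ at $g=0$, and it persists.

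If $\det\Lambda=0$, then $\det R(\mu,0)$ has a zero of finite order at least three, while (7) has at most one root. Hence $\det R(\mu,s\gamma)$ has a Puiseux root $\mu\simeq Cs^r$ with $0<r<1$. It also has the conjugate root $\mu\simeq Ce^{2\pi ir}s^r$. These cannot both be positive, so again there is instability.

Thus $\det\Lambda<0$, and the small roots are $\mu=es+o(s)$, which proves (II).

Equation (7) is the neck-mode equation of Ref. [4]. The left side of (4) equals $\det G(\gamma)$, so (4) would give roots of opposite sign. This proves the last sentence of part (a).

For mixed dispersion both roots can be positive, and we must follow the modes to finite frequency. Put $u=v+w$, $p=v-w$ and $\psi=(u,p)$. Then (3) becomes a system for six channels $b\in\{u_m,p_m\}$:

$$
\begin{gathered}
(M\psi)_b\equiv\alpha_b(-\partial_x^2+k_b^2)\psi_b-F_b=0,\qquad F=\mathcal U\psi,\\
\alpha_mk_{u_m}^2=\xi_m+g_m-\omega,\qquad \alpha_mk_{p_m}^2=\xi_m+g_m+\omega\equiv c_m .
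\end{gathered}\tag{8}
$$

Here $\mathcal U$ is a symmetric matrix whose entries are zeros and profiles $A_m$. The *gap* is the set of real $(\omega,g)$ with $|\omega|<\min(\xi_m+g_m)$. In the gap all $k_b>0$, and $M$ is self-adjoint and Fredholm. Along any smooth family of real solutions,

$$N\,d\omega=\sum_m(\|u_m\|^2+\|p_m\|^2)\,dg_m,\qquad N=\|u\|^2-\|p\|^2=4\langle v,w\rangle. \tag{9}$$

The energy of a mode is proportional to $\omega N$.

The map $g\mapsto G(g)$ is an isomorphism onto the symmetric $2\times2$ matrices, so $(\omega,R)$ are analytic coordinates near the origin. Writing $R=h\,n^\perp(n^\perp)^T$ parametrises all small real solutions by $(\omega,h,n)$, where $|\omega|$ and $|h|$ are small and $n$ is a unit vector. This is a *connected* three-dimensional analytic family of solutions, which we call $\mathcal S_0$.

For a solution in the gap with $k=k_{p_m}<\epsilon$, the tail of $p_m$ is $T_me^{-k|x|}/(\alpha_mk)$, where

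$$T_m=\int_0^\infty\cosh(kx)F_{p_m}\,dx. \tag{10}$$

For larger $k$ the integral may diverge. Let $\mathcal R$ be the set of nonempty finite sums of the $k_m^0$, with repetitions allowed.

**(III)** *$T_m$ extends to all solutions in the gap for which $k_{p_m}\neq k_b+r$ for every channel $b$ and every $r\in\mathcal R$. In an analytic family, it becomes locally analytic after multiplication by finitely many factors $k_{p_m}-k_b-r$.*

For every $K$ and $x\ge0$, $A_m$ is a finite combination of terms $x^qe^{-rx}$, $r\in\mathcal R$, plus $O(e^{-Kx})$. This holds for $K=2\epsilon$, and variation of constants in (2) raises $K$ by $\epsilon$ at each step.

The transforms $\tilde f(\zeta)=\int_0^\infty e^{\zeta x}f\,dx$ of $\psi_b$ and $F_b$ are holomorphic for ${\rm Re}\,\zeta<0$. Equation (8) gives

$$\alpha_b(k_b^2-\zeta^2)\tilde\psi_b=\tilde F_b+\alpha_b\zeta\psi_b(0).$$

Each $\tilde F_b$ is a finite combination of terms $\partial_\zeta^q\tilde\psi_{b'}(\zeta-r)$, plus a function holomorphic for ${\rm Re}\,\zeta<K$. Using these two facts in turn continues both transforms to the right in steps of $2\epsilon$, jointly with the parameters. The only denominators acquired by $\tilde F$ are powers of $\zeta-k_b-r$. Setting $2T_m=\tilde F_{p_m}(k)+\tilde F_{p_m}(-k)$ proves (III).

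We use (III) through the identity theorem. Suppose $T_m$ is defined and nonzero at one point of a connected analytic family. Then it is defined and nonzero outside a null subset of the family, and this subset is discrete if the family is a curve.

**(IV)** *Each $T_m$ is defined and nonzero almost everywhere on $\mathcal S_0$.*

Take $\omega=0$ and $v=0$, so that $p=-w$. Let $\mathcal S_1$ be the set of admissible $g$ at which $H_-(g)\ge0$ has a one-dimensional kernel. It is an analytic surface. Near the origin it is the part $\omega=0$, $h>0$ of $\mathcal S_0$. By (5) it contains the three positive coordinate half-axes. It is therefore enough to join one half-axis, within $\mathcal S_1$, to a point with $k_{p_m}<\epsilon$ and $T_m\ne0$.

Delete row and column $l$ from $H_-(g)$. The remaining $2\times2$ operator has off-diagonal entry $\pm A_l$, which can be made negative by changing the sign of one component. By the Perron–Frobenius theorem, an eigenvalue at the bottom of its spectrum is simple, and its eigenfunction has components without zeros.

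For each $g_m\in(-\xi_m,0]$ there is exactly one $g_j\ge0$ at which the bottom of the spectrum is zero. Indeed, the bottom is nonpositive at $g_j=0$, by (5). It increases with $g_j$, strictly while it is an eigenvalue, and tends to $\xi_m+g_m>0$. Follow this curve from $g_m=g_j=0$ until $k_{p_m}=\epsilon/2$. At that endpoint
$$T_m=\pm\int_0^\infty\cosh(\epsilon x/2)A_lw_j\,dx\neq0.$$

Now restore component $l$, with $g_l$ large. Eliminating it changes the $2\times2$ operator by $O(1/g_l)$ in norm. The derivative of the lowest eigenvalue with respect to $g_j$ is $\|w_j\|^2>0$. By the implicit function theorem, the compact arc just constructed persists as an arc in $\mathcal S_1$. It starts on the $g_l$ axis and ends at a point with $T_m\neq0$. This proves (IV).

The next step is the central one. Put $\omega_*=1+\max\xi_m+\max A_3$. All unstable eigenvalues used in the proof have $|\omega|\le\omega_*$.

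**(V)** *Every nonempty open cone $\mathcal C$ of vectors with a negative entry contains an admissible $g$ with an unstable eigenvalue $|\omega|\le\omega_*$.*

Suppose not. Then $\det\Lambda<0$ by (II). Choose $\gamma\in\mathcal C$ with three properties, each of which holds for almost every $\gamma$.

1. Its entries are nonzero and distinct, $\det G(\gamma)\ne0$, and the roots of (7) are distinct.
2. For almost every $s$, the vector $s\gamma$ does not come from a point of $\mathcal S_0$ where some $T_m$ is zero or undefined.
3. No nonzero real solution in the gap with $g=s\gamma$, $s>0$, has both $N=0$ and $\langle\gamma\psi,\psi\rangle=0$. Here $\gamma_m$ multiplies both $u_m$ and $p_m$.

Property 1 excludes only an algebraic set. Property 2 follows from (IV), because analytic maps between three-dimensional manifolds send null sets to null sets.

For property 3, let $\gamma=\gamma^0+\tau(1,1,1)$. By Lyapunov–Schmidt reduction, the offending $(\tau,s,\omega,\psi)$ with $\|\psi\|=1$ form locally a finite-dimensional real analytic set. They are therefore a countable union of connected analytic manifolds [14]. On each of these, (9) reduces to $s\,d\tau=0$. So only countably many $\tau$ offend, and Fubini's theorem applies.

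We shall twice use the following continuation principle. Let $g$ move along a line of admissible points of $\mathcal C$. *An analytic branch of real eigenvalues continues analytically for as long as it keeps away from the edges of the gap.* Indeed, the eigenvalues are locally the zeros of an analytic function of $\omega$ and the line parameter. By hypothesis they are all real for real parameters, so their Puiseux series contain no fractional powers. Rellich's theorem [15], applied to $M$ along the branch, supplies an analytic normalised real eigenfunction. If the kernel is one-dimensional at one point of the branch, it is so except at isolated points.

First take $g=s\gamma$. The two eigenvectors of (7) are $\Lambda$-orthogonal, so one of them has $\Lambda[n]<0$. It generates a branch $\omega\simeq-\sqrt{es}$ with one-dimensional kernel and
$$N=4\omega\langle H_+(g)^{-1}w,w\rangle>0.$$
This is a negative-energy mode. It starts in $\mathcal S_0$, so by property 2 and (III) every $T_m$ is defined and nonzero on it except at isolated $s$.

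Let $(0,s_e)$ be the maximal interval on which this branch lies in the gap with $\omega<0$ and $N>0$. Since $\gamma$ has a negative entry, $s_e$ is finite. We claim that

$$\liminf_{s\uparrow s_e}\ \min_mc_m=0. \tag{11}$$

Otherwise the branch continues through $s_e$, and $N$ or $\omega$ vanishes there. The case $N=0$ contradicts (9) and property 3. If $\omega=0$, differentiate $H_-(s\gamma)w=\omega v$ and pair with $w$:

$$\frac{d\omega}{ds}\langle v,w\rangle=\langle\gamma w,w\rangle=-s^{-1}\langle H_-w,w\rangle<0 .$$

The inequality is strict, because $w\in\mathcal N$ would give $\gamma w=0$ and hence $w=0$. So $d\omega/ds<0$, which is impossible when $\omega$ reaches zero from below. This proves (11).

Choose $s_1$ near $s_e$ so that $c=\min c_m$ is very small and is attained for a single $m$, the kernel is one-dimensional, and $T_m\ne0$. Now move along the second line

$$g=s_1\gamma-\tau(1,1,1),\qquad 0\le\tau\le c .$$

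These points are admissible, and they lie in $\mathcal C$ when $c$ is small. The mode extends to this line because $N\neq0$, and (9) reads $N\,d\omega/d\tau=-\|\psi\|^2$. Hence $N$ cannot vanish, $d\omega/d\tau\le-1$, and $dc_m/d\tau\le-2$. The branch therefore reaches $k\equiv k_{p_m}=0$ at some $\tau_e\le c/2$. The other five $k_b$ stay away from zero, and $T_m\not\equiv0$ along the way.

To pass this threshold, use $(k,\tau)$ as variables, with $\omega=\alpha_mk^2-\xi_m-g_m$. Take a smooth even function $\varrho$ equal to $|x|$ for $|x|\ge1$. Write $\psi$ as $ae^{-k\varrho(x)}$ in channel $p_m$, plus a remainder $\chi$ with $e^{\epsilon'\varrho}\chi\in H^2$. Here $\epsilon'>0$ is smaller than $\epsilon$ and than the other five $k_b$.

For complex $|k|<\epsilon'/2$, the map $(a,\chi)\mapsto M\psi$ into the corresponding weighted $L^2$ space is an analytic Fredholm family of index zero. To see the index, note that $-\partial_x^2+k^2$ is injective on even weighted functions, with cokernel spanned by $\cosh kx$. The variable $a$ restores one dimension, and $\mathcal U$ is compact. For ${\rm Re}\,k>0$ the kernel consists exactly of the $L^2$ solutions.

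Lyapunov–Schmidt reduction gives an analytic equation $\Delta(k,\tau)=0$, and $\Delta(\cdot,\tau_e)\not\equiv0$ by the assumed stability. Our branch thus has a Puiseux parametrisation

$$\tau_e-\tau=\sigma^d,\qquad k=k_0\sigma^q(1+O(\sigma)),\qquad k_0>0 .$$

Its kernel vector $(a,\chi)$ can be taken analytic in $\sigma$, real for $\sigma>0$, and nonzero at $\sigma=0$. We have $a=T_m/(\alpha_mk)\not\equiv0$. The bound $dc_m/d\tau\le-2$ gives $2q\le d$.

Rotate to $\sigma=|\sigma|e^{i\pi/d}$. Then $\tau$ is real and slightly larger than $\tau_e$, while $\arg k\to\pi q/d$ as $\sigma\to0$. If $2q<d$, both ${\rm Re}\,k$ and ${\rm Im}\,k$ are positive. This gives an $L^2$ mode with nonreal $\omega$, a contradiction.

If $2q=d$, then $d\omega/d\tau$ is bounded. So $N\ge\eta\|\psi\|^2$ for $\sigma>0$, with some $\eta>0$. The regularised quantity

$$N_0=\int\left(|u|^2-|p|^2+|a|^2e^{-2|x|{\rm Re}\,k}\right)dx$$

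is continuous for complex $\sigma$ near zero, and $N=N_0-a^2/k$ for $\sigma>0$. Since $N>0$, we get $a(0)=0$, and so $\chi(0)\neq0$. Fatou's lemma then gives $N_0(0)\ge\eta\|\chi(0)\|^2>0$.

On the rotated ray we use a flux identity, as in Ref. [9]. Integrate ${\rm Im}(\bar\psi\cdot M\psi)=0$ over $|x|<X$:

$${\rm Im}\,\omega\int_{-X}^X(|u|^2-|p|^2)\,dx=2\alpha_m|a|^2e^{-2X{\rm Re}\,k}\,{\rm Im}\,k+o(1),\qquad X\to\infty .$$

Substitute ${\rm Im}\,\omega=2\alpha_m\,{\rm Re}\,k\,{\rm Im}\,k$, where ${\rm Im}\,k>0$. The exponential terms cancel and leave

$$N_0\,{\rm Re}\,k=|a|^2 . \tag{12}$$

For small $\sigma\ne0$ we have $a\ne0$ and $N_0>0$, so ${\rm Re}\,k>0$. Again there is an $L^2$ mode with nonreal $\omega$. This proves (V).

To finish part (a), we pass from density to full measure using three standard facts [14]. The projection of a bounded semianalytic set is subanalytic. Complements of subanalytic sets are subanalytic. A bounded subanalytic set is a finite union of connected analytic manifolds.

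Let $\gamma$ range over a closed ball of vectors with a negative entry. Consider the tuples $(\gamma,s,\omega,(k_b))$ for which $s>0$, $s\gamma$ is admissible, $|\omega|\le\omega_*$, ${\rm Im}\,\omega>0$, all ${\rm Re}\,k_b>0$, and (8) has a nonzero $L^2$ solution. This set is bounded. It is also semianalytic. Near any point of its closure, the Fredholm reduction above, with one amplitude for each channel having ${\rm Re}\,k_b=0$, expresses solvability by one analytic equation.

The $\gamma$ in the ball that are missed by the projection of this set therefore form a subanalytic set. By (V) it has empty interior, so it is a finite union of manifolds of dimension at most two. It contains every exceptional vector in the ball.

Vectors with three positive entries satisfy (4), and the remaining vectors lie in the coordinate planes. The exceptional set is closed because unstable eigenvalues persist. It is a cone because rescaling $\gamma$ only rescales $\Omega$. This proves part (a).

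Part (b) concerns second harmonic generation, and its plane is a null set, so it needs its own argument. Here $(L_1+A_3)(A_1-A_2)=0$, so $A_1=A_2$. Restrict (3) to $v_1=v_2$, $w_1=w_2$, $g_1=g_2$, and count waves 1 and 2 as one. Now $R$, $\Lambda$ and $G=2g_1Q_1+4g_3Q_3$ are scalars, and $\mathcal S_0$ is the connected surface $R=0$.

The proof of (II) shows that stability with $G\ne0$ requires $\Lambda<0$ and $G<0$. So the exceptional directions lie on the compact arc $G(\gamma)\le0$, where every vector has a negative entry.

Step (IV) simplifies, because the restricted $H_-(g)$ is itself a $2\times2$ operator with negative off-diagonal entries. The curve on which its lowest eigenvalue is zero passes through the origin. As before, it reaches $k_{p_m}<\epsilon$ for both $m=1$ and $m=3$. There $w_m>0$ satisfies $(L_1+g_1+A_3)w_1>0$ or $(L_3+g_3)w_3>0$. By the maximum principle it cannot decay faster than $e^{-k_{p_m}|x|}$, so $T_m\ne0$.

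The plane $\gamma_1=\gamma_2$ contains $(1,1,1)$, so (V) and the subanalytic argument apply within it. A subanalytic subset of a compact arc with empty interior is finite, which proves part (b). The restricted problem is that of degenerate 3WM, so the conclusion holds for that model too.

Two examples show that exceptional vectors exist, and that no low-frequency expansion could prove the theorem. Both use the Karamzin–Sukhorukov soliton [16], which in convenient units is

$$\alpha=(1,1,\tfrac12),\qquad \xi=(4,4,2),\qquad A=(3\sqrt2,3\sqrt2,6)\,S,\qquad S={\rm sech}^2x .$$

Put $v_m=f_mA_m/S$. Then $H_+$ splits into $L_1-12S$, acting on $f\propto(1,1,1)$, and $L_1+6S$, acting on the orthogonal complement. Hence

$$\Lambda[n]=18\left\{3(n_1+n_2)^2X_-+\left[n_1^2+n_2^2+(n_1+n_2)^2\right]X_+\right\}.$$

Here $X_-=\langle(L_1-12S)^{-1}S,S\rangle=-\frac3{16}\|S\|^2$, as follows by differentiating the solutions of $-Y''+\kappa Y=6Y^2$ with respect to $\kappa$ at $\kappa=4$. Also $X_+=\langle(L_1+6S)^{-1}S,S\rangle$ lies between $0$ and $\frac14\|S\|^2$. Therefore

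$$\Lambda[(1,0)]<0,\qquad \Lambda[(1,1)]<0,\qquad \Lambda[(1,-1)]>0 .$$

On odd functions $H_->0$ by (5). Also $H_+\ge0$ there, with kernel spanned by $A'$, by the Perron–Frobenius theorem on the half-line. Finally, every solution of (3) obeys

$$\bar\omega\,\langle H_+(g)v,v\rangle=\omega\,\langle H_-(g)w,w\rangle. \tag{13}$$

First let $\gamma=(0,\gamma_2,0)$ with $\gamma_2>0$. Then $H_-(g)\ge0$, with kernel spanned by $w_{(1,0)}$. For $\omega\ne0$, Eq. (3) gives $v\perp w_{(1,0)}$ and $\langle H_-(g)w,w\rangle>0$. By (I) and $\Lambda[(1,0)]<0$, we have $H_+(g)\ge H_+\ge0$ on such $v$. So (13) forces $\omega$ to be real. *This stripe is spectrally stable against neck and snake perturbations at every frequency.* The same argument shows stability at $g=0$.

Next let

$$\gamma_1=\gamma_2>0,\qquad \tfrac14<-\gamma_3/\gamma_1<1. \tag{14}$$

Both $G$ and $\Lambda$ are diagonal in the basis $(1,\pm1)$, with $G[(1,1)]=2Q_1(\gamma_1+4\gamma_3)<0$ and $G[(1,-1)]>0$. So both roots of (7) are positive. They are distinct except at one ratio, which we omit. In addition, $\sum\gamma_m\|A_m'\|^2=2(\gamma_1+\gamma_3)\|A_1'\|^2>0$. All these conditions persist for nearby $\gamma\in\mathbb R^3$.

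For small $s$, the last inequality makes $H_+(g)$ positive on odd functions, as is $H_-(g)$. So (13) excludes snake modes. The even eigenvalues near zero are real by (6).

It remains to check that any unstable even eigenvalues would tend to zero with $s$. Imaginary ones do, because they are bounded and $g=0$ is stable. If $\omega^2$ is not real, (13) gives $\langle H_-(g)w,w\rangle=0$. The normalised $w$ then converges along a subsequence to some $w_0\in\mathcal N$, and

$$\omega^2\langle w,w_0\rangle=\langle w,H_-(g)H_+(g)w_0\rangle\to0 .$$

*Thus on an open set of mixed dispersions there is no MI of either type at small $\Omega$.* Yet, by the theorem, almost every point of this set has a neck instability at some finite frequency. So do all but finitely many of the ratios (14), at some $\Omega<\sqrt{2/|\gamma_3|}$.

In summary, every single-humped three-wave soliton is modulationally unstable for almost every dispersion vector, including mixed signs. The phase symmetries remain responsible when they give no low-frequency growth. They then supply a negative-energy mode, which generically cannot be carried into the continuum without instability. The result concerns the linearised problem and gives no lower bound on the gain. We have not determined whether an exceptional vector can have three nonzero entries.

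---

[1] V. E. Zakharov and A. M. Rubenchik, Sov. Phys. JETP **38**, 494 (1974).

[2] A. A. Kanashov and A. M. Rubenchik, Physica D **4**, 122 (1981).

[3] A. De Rossi, S. Trillo, A. V. Buryak, and Yu. S. Kivshar, Opt. Lett. **22**, 868 (1997); Phys. Rev. E **56**, R4959 (1997).

[4] D. V. Skryabin and W. J. Firth, Phys. Rev. Lett. **81**, 3379 (1998); arXiv:patt-sol/9906005.

[5] F. Rousset and N. Tzvetkov, arXiv:0804.1308; arXiv:0910.3789.

[6] M. Grillakis, Commun. Pure Appl. Math. **43**, 299 (1990).

[7] T.-P. Tsai and H.-T. Yau, arXiv:math-ph/0110037.

[8] S. Cuccagna, D. Pelinovsky, and V. Vougalter, Commun. Pure Appl. Math. **58**, 1 (2005).

[9] D. E. Pelinovsky, E. A. Ruvinskaya, O. A. Kurkina, and B. Deconinck, arXiv:1307.2976.

[10] O. Lopes, *Uniqueness of a positive symmetric solution to an ODE system*, Electron. J. Differ. Equ. (2009).

[11] R. Chen and J. Wang, arXiv:2612.05010.

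[12] S. Fan, G.-D. Li, and J. Zhang, arXiv:2611.02980.

[13] D. E. Pelinovsky and Yu. S. Kivshar, Phys. Rev. E **62**, 8668 (2000).

[14] E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chap. VII.

[16] Yu. N. Karamzin and A. P. Sukhorukov, JETP Lett. **20**, 339 (1974).
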